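\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[The Pr\'ekopa--Leindler inequality for complete Ricci flows]{The Pr\'ekopa--Leindler inequality for complete Ricci flows without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this note is to prove an interpolation inequality for Perelman's $\cL$-distance on an arbitrary complete Ricci flow, and to determine the flows on which equality can occur. The Euclidean model is the following:

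\begin{theorem}[Pr\'ekopa \cite{Prekopa}; Leindler \cite{Leindler}]
If $0<\lambda<1$ and the measurable functions $u_1,u_2,v \geq 0$ on $\mathbb{R}^n$ obey $v((1-\lambda)x+\lambda y) \geq u_1(x)^{1-\lambda} \, u_2(y)^\lambda$ for all $x,y$, then
\[\int v \geq \Big ( \int u_1 \Big )^{1-\lambda} \, \Big ( \int u_2 \Big )^\lambda.\]
\end{theorem}

A Riemannian version is due to Cordero-Erausquin, McCann, and Schmuckenschl\"ager \cite{CMS}. Using Topping's theory of $\cL$-optimal transport (see \cite{Topping}, \cite{Lott}), Brendle \cite{Brendle} found a counterpart for Ricci flow on a compact manifold. H.~Huang \cite[Theorem 1.3]{Huang} extended Brendle's inequality to complete flows with bounded sectional curvature. He also treated the more general flows introduced by M\"uller \cite{Muller}, assuming in addition that the time derivative of the metric is bounded.

Without a curvature bound, the metrics at different times need not be comparable, so a minimizing sequence for the $\cL$-length could conceivably run off to infinity. A lower Ricci bound prevents this (see \cite{Ye}, \cite{Yokota}). Cheng and Zhang \cite{Cheng-Zhang} impose the existence and confinement of minimizers as a separate hypothesis, called $\cL$-completeness. Recently, S.~Huang and Peng \cite{HP1}, \cite{HP2} proved entropy monotonicity and pseudolocality for all complete Ricci flows, by a method which bypasses that hypothesis. We will show that the hypothesis is always satisfied.

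Our setting is as follows. Let $M$ be a connected $n$-manifold without boundary, and let $g(t)$, $t \in [T_0,T] \subset [0,\infty)$, be a smooth family of metrics. We call the family \emph{complete} if $g(t)$ is complete for $T_0<t<T$. We write
\[\frac{\partial}{\partial t} g = 2h, \qquad S = \operatorname{tr}_g h,\]
so that backward Ricci flow is the case $h=\Ric$. Paths are assumed to be piecewise smooth as functions of $\sqrt{t}$. As in \cite{Perelman} and \cite{Muller}, a path $\gamma:[a,b] \to M$ has $\cL$-length
\[\cL(\gamma) = \int_a^b \sqrt{t} \, \big ( S(\gamma(t),t) + |\gamma'(t)|_{g(t)}^2 \big ) \, dt,\]
and $Q(x,a;y,b)$ is the infimum of $\cL$ over paths from $x$ to $y$. Critical points of $\cL$ are called $\cL$-geodesics. A path attaining the infimum is called a minimizer.

Given times $0<\tau_1<\tau<\tau_2$ in $[T_0,T]$, define $\lambda \in (0,1)$ by $\tau^{-1/2} = (1-\lambda) \, \tau_1^{-1/2} + \lambda \, \tau_2^{-1/2}$. For $\gamma:[\tau_1,\tau_2] \to M$, put
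\[W(\gamma) = \Big ( \frac{\tau_1^{1-\lambda} \, \tau_2^\lambda}{\tau} \Big )^{\frac{n}{2}} \exp \Big ( -\frac{1-\lambda}{2\sqrt{\tau_1}} \, \cL(\gamma|_{[\tau_1,\tau]}) + \frac{\lambda}{2\sqrt{\tau_2}} \, \cL(\gamma|_{[\tau,\tau_2]}) \Big ).\]
A triple of nonnegative measurable functions $(u_1,u_2,v)$ on $M$ is \emph{admissible} if
\[v(\gamma(\tau)) \geq W(\gamma) \, u_1(\gamma(\tau_1))^{1-\lambda} \, u_2(\gamma(\tau_2))^\lambda\]
for every minimizer $\gamma:[\tau_1,\tau_2] \to M$. This is exactly the hypothesis in \cite{Brendle}.

Finally, we call a backward Ricci flow a \emph{shrinking soliton centered at time $0$} if there is a function $\psi$ such that $\Ric+\Hess \psi = \frac{1}{2\tau} \, g$ at time $\tau$, and $\Phi_t^* g(t) = \frac{t}{\tau} \, g(\tau)$ for all $t$. Here $\Phi_t$ is the flow of $\frac{\tau}{t} \, \nabla^{g(\tau)} \psi$ with $\Phi_\tau = \mathrm{id}$. We can now state our main result.

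\begin{theorem}
\label{main.theorem}
Let $0<\tau_1<\tau<\tau_2$, and let $g(t)$, $t \in [\tau_1,\tau_2]$, be any complete backward Ricci flow. Then every admissible triple satisfies
\begin{equation}
\label{PL}
\int_M v \, d\vol_{g(\tau)} \geq \bigg ( \int_M u_1 \, d\vol_{g(\tau_1)} \bigg )^{1-\lambda} \bigg ( \int_M u_2 \, d\vol_{g(\tau_2)} \bigg )^\lambda,
\end{equation}
where $0 \cdot \infty = 0$. Equality holds for some admissible triple with positive and finite integrals if and only if the lift of the flow to the universal cover is a shrinking soliton centered at time $0$.
\end{theorem}

Completeness cannot be omitted: a static flat annulus contains two open sets which are joined by no minimizer, and then $v=0$ is allowed. The Ricci flow equation can be relaxed, and we determine exactly how far. For a tangent vector $X$, M\"uller's quantity is
\[\cD(X) = -\partial_t S - \Delta S - 2 \, |h|^2 + \langle 4 \dv h - 2 \, \nabla S,X \rangle + 2 \, (\Ric-h)(X,X).\]
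It vanishes identically for backward Ricci flow.

\begin{theorem}
\label{characterization}
Let $g(t)$, $t \in [T_0,T]$, be a complete family of metrics. Then \eqref{PL} holds for all times $0<\tau_1<\tau<\tau_2$ in $[T_0,T]$ and all admissible triples if and only if $\cD \geq 0$.
\end{theorem}

The necessity of $\cD \geq 0$ is analogous to results of Flaim and Hupp \cite{Flaim-Hupp}, who characterized this condition by gradient estimates, Wasserstein contraction, and convexity of the entropy.

The step which removes the curvature bounds is the following estimate for the Riemannian distance $d_t$ of $g(t)$. For Ricci flow, the only curvature it involves is the scalar curvature along the two paths.

\begin{theorem}
\label{distance}
Suppose that $g(t)$ is a complete family with $\cD \geq 0$, and let $T_0<a<b<T$. Any two paths $\gamma_1,\gamma_2:[a,b] \to M$ satisfy
\begin{align*}
d_b(\gamma_1(b),\gamma_2(b)) &\leq d_a(\gamma_1(a),\gamma_2(a)) + \sqrt{8n(b-a)} \\
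&\quad + \sum_{i=1}^2 \int_a^b \Big ( |\gamma_i'(t)|^2 + S(\gamma_i(t),t) + \frac{n}{2(b-t)} \Big )^{\frac{1}{2}} \, dt.
\end{align*}
\end{theorem}

As an application, we show in Section \ref{reduced.volume} that Perelman's reduced volume is finite and monotone on every complete Ricci flow.

\section{Proof of Theorem \ref{distance}}

Throughout this section, the family is complete and $\cD \geq 0$. Taking $X$ large in the inequality $\cD(X) \geq 0$ shows that $\Ric \geq h$. Fix $T_0<a<b<T$, and put
\[s=b-t, \qquad \Box = \partial_s - \Delta, \qquad m = \frac{n}{2s}.\]
Fix also $p \in M$, and let $\rho(x,t) = d_t(p,x)$. The function $\rho$ is continuous and proper on $M \times [a,b]$. Indeed, the closed $g(t_0)$-ball of radius $2r$ about $p$ is compact, so $g(t) \to g(t_0)$ uniformly on it as $t \to t_0$. In particular, it contains the $g(t)$-ball of radius $r$ for $t$ near $t_0$.

We need a maximum principle which goes back to Chen \cite{Chen} (see also \cite[Proposition 2.2]{HP1}). We include the proof because we only assume $\Ric \geq h$.

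\begin{proposition}
\label{maximum.principle}
Let $G$ be smooth on $M \times [a,b]$, let $\kappa>0$, and suppose that $\Box G \leq -\kappa G^2$ wherever $G>0$. Then $G \leq \frac{1}{\kappa s}$. If $G \leq 0$ at $s=0$, then $G \leq 0$ everywhere.
\end{proposition}

\textbf{Proof.}
We first recall Perelman's barrier \cite[Lemma 8.3]{Perelman}. Suppose $\rho(x_0,t_0)>1$, and let $\sigma$ be a minimizing unit speed $g(t_0)$-geodesic from $p$ to $x_0$. For a small vector $V \in T_{x_0} M$ with parallel extension $V(r)$, let $\tilde{\rho}(\exp_{x_0} V,t)$ be the $g(t)$-length of the path $r \mapsto \exp_{\sigma(r)}(\min\{r,1\} \, V(r))$, where $\exp$ refers to $g(t_0)$. Then $\tilde{\rho}$ is smooth and $\tilde{\rho} \geq \rho$. At $(x_0,t_0)$ we have $\tilde{\rho}=\rho$, $|\nabla \tilde{\rho}|=1$, and
\[\partial_t \tilde{\rho} = \int_\sigma h(\sigma',\sigma'), \qquad \Delta \tilde{\rho} \leq C_0 - \int_\sigma \Ric(\sigma',\sigma').\]
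Here $C_0>0$ depends only on $n$ and a bound for $\Ric$ on the compact set $\{\rho \leq 1\}$. Thus $\Box \tilde{\rho} \geq -C_0$ at $(x_0,t_0)$.

Now assume $G \leq 0$ at $s=0$. Choose a smooth nonincreasing function $\zeta$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $r>1+C_0(b-a)$, let $\eta = \zeta((\rho+C_0 s)/r)^2$. If $\eta G$ is positive somewhere, it attains its maximum at a point with $s>0$. If $\rho \leq 1$ at this point, then $\eta=1$ nearby. Otherwise we replace $\rho$ by $\tilde{\rho}$, which preserves the local maximum. In either case $\Box \eta + 2 \, |\nabla \eta|^2/\eta \leq Cr^{-2}$ at this point, and so
\[0 \leq \Box(\eta G) \leq -\kappa \, \eta \, G^2 + Cr^{-2} \, G.\]
Hence $\eta G \leq C/(\kappa r^2)$ everywhere. Letting $r \to \infty$ gives $G \leq 0$.

In general, put $\tilde{G} = sG-\frac{1}{\kappa}$. Where $\tilde{G}>0$, we have $\Box \tilde{G} \leq -\kappa G \tilde{G} \leq -\frac{\kappa}{b-a} \, \tilde{G}^2$. The case just treated gives $\tilde{G} \leq 0$. \qed \\

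Since $\Box S = 2 \, |h|^2+\cD(0) \geq \frac{2}{n} \, S^2$, we recover Chen's bound $S+m \geq 0$. Letting $a \to T_0$ and $b \to T$ yields
\begin{equation}
\label{scalar.bound}
S \geq -\frac{n}{2(T-t)} \quad \text{on } M \times [T_0,T).
\end{equation}

We next estimate solutions of the heat equation. The idea of controlling their Laplacian by the scalar curvature is due to Bamler and Zhang \cite{Bamler-Zhang}. For complete Ricci flows, the gradient bound below appears in \cite[Lemma 3.1]{HP2}, together with a Laplacian bound which involves $\sup |\Delta w_0|$. We need a bound which depends only on the Lipschitz constant of $w_0$, since $w_0$ will approximate a distance function.

\begin{proposition}
\label{heat}
Let $w_0 \in C_c^\infty(M)$ satisfy $|\nabla w_0|_{g(b)} \leq 1$. There is a smooth solution of $\Box w=0$ on $M \times [a,b]$ such that $w(\cdot,b)=w_0$, $|\nabla w| \leq 1$, and
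\[(\Delta w)^2 \leq (1-|\nabla w|^2) \, \big ( \sqrt{S+m}+\sqrt{m} \big )^2 \quad \text{for } s>0.\]
\end{proposition}

\textbf{Proof.}
Solving Dirichlet problems on an exhaustion of $M$ and using local Schauder estimates, we obtain a solution which is smooth up to $s=0$ and satisfies $|w| \leq N := \sup |w_0|$. We have
\begin{align*}
\Box |\nabla w|^2 &= -2 \, |\Hess w|^2 - 2 \, (\Ric-h)(\nabla w,\nabla w), \\
\Box \Delta w &= 2 \, \langle h,\Hess w \rangle + \langle 2 \dv h - \nabla S,\nabla w \rangle.
\end{align*}
For $k>7N^2$, the function $H=(k+w^2) \, |\nabla w|^2$ satisfies
\begin{align*}
\Box H &\leq -2(k+w^2) \, |\Hess w|^2 - 2 \, |\nabla w|^4 + 8 \, |w| \, |\nabla w|^2 \, |\Hess w| \\
&\leq -|\nabla w|^4 \leq -(k+N^2)^{-2} \, H^2.
\end{align*}
Proposition \ref{maximum.principle}, applied to $H-k-N^2$, gives $|\nabla w|^2 \leq 1+N^2/k$. Letting $k \to \infty$, we obtain $|\nabla w| \leq 1$.

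For $\alpha \in \mathbb{R}$, the two evolution equations combine to the Bochner identity
\[\Box \big ( S+2\alpha \, \Delta w - \alpha^2 \, |\nabla w|^2 \big ) = 2 \, |h+\alpha \Hess w|^2 + \cD(\alpha \nabla w)\]
(cf. \cite{Flaim-Hupp}). Given $\varepsilon>0$, we consider
\[P = (1+\varepsilon) \, S + 2\alpha \, \Delta w + \alpha^2 \, (1-|\nabla w|^2).\]
Then
\[\Box P \geq \frac{2}{n} \, \big ( \varepsilon S^2 + (S+\alpha \, \Delta w)^2 \big ) \geq \frac{2\varepsilon}{n(1+\varepsilon)^2} \, \big ( (1+\varepsilon) \, S+2\alpha \, \Delta w \big )^2.\]
The second step is the Cauchy--Schwarz inequality for the sum $(\varepsilon-1) \, S + 2 \, (S+\alpha \, \Delta w)$. Where $P<0$, the last square is at least $P^2$, because $|\nabla w| \leq 1$. Applying Proposition \ref{maximum.principle} to $-P$, we find $P \geq -\varepsilon^{-1} (1+\varepsilon)^2 \, m$. In other words,
\[\alpha^2 \, (1-|\nabla w|^2) + 2\alpha \, \Delta w + (1+\varepsilon)(S+m) + (1+\varepsilon^{-1}) \, m \geq 0.\]
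At each point this holds for all $\alpha$ and $\varepsilon$. The infimum over $\varepsilon$ of the sum of the last two terms is $(\sqrt{S+m}+\sqrt{m})^2$. The resulting polynomial in $\alpha$ has nonpositive discriminant, which is the desired estimate. \qed \\

We can now prove Theorem \ref{distance}. Along any path $\gamma$, Proposition \ref{heat} gives
\begin{align*}
\Big | \frac{d}{dt} w(\gamma(t),t) \Big | &\leq |\nabla w| \, |\gamma'| + \sqrt{1-|\nabla w|^2} \, \sqrt{S+m} + \sqrt{m} \\
&\leq \sqrt{|\gamma'|^2+S+m} + \sqrt{m}.
\end{align*}
Moreover, $\int_a^b \sqrt{m} \, dt = \sqrt{2n(b-a)}$, and $w(\cdot,a)$ is $1$-Lipschitz for $d_a$. Hence $w_0(\gamma_1(b))-w_0(\gamma_2(b))$ is bounded by the right hand side in Theorem \ref{distance}. As $g(b)$ is complete, the supremum of this difference over all $w_0$ is $d_b(\gamma_1(b),\gamma_2(b))$. This proves Theorem \ref{distance}.

\begin{corollary}
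\label{confinement}
Let $T_0 \leq a<b \leq T$, let $K \subset M$ be compact, and let $\Lambda \in \mathbb{R}$. The paths $\gamma:[a,b] \to M$ with endpoints in $K$ and $\cL(\gamma) \leq \Lambda$ all lie in one compact subset of $M$.
\end{corollary}

\textbf{Proof.}
Let $K'$ be a compact neighborhood of $K$. We may assume that $\gamma$ leaves $K'$. Let $\delta_1,\delta_2$ be maximal such that $\gamma$ maps $[a,a+\delta_1]$ and $[b-\delta_2,b]$ into $K'$. The constants below are independent of $\gamma$. By the Cauchy--Schwarz inequality, these two intervals contribute at least $\kappa \, \delta_1^{-1/2}$ and $\kappa \, \delta_2^{-1/2}$ to $\int \sqrt{t} \, |\gamma'|^2 \, dt$, where $\kappa>0$. Using \eqref{scalar.bound} for $t \leq b-\delta_2$, we obtain
\[\Lambda \geq \kappa \, (\delta_1^{-1/2}+\delta_2^{-1/2}) - C \, (1+|\log \delta_2|).\]
So $\delta_1,\delta_2 \geq \delta$ for some uniform $\delta>0$. It follows that $S \geq -C$ along $\gamma$, and therefore $\int_{a+\delta}^{b-\delta} (|S|+|\gamma'|^2) \, dt \leq C$.

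For $a+\delta<t \leq b-\delta$, we apply Theorem \ref{distance} on $[a+\delta,t]$ to $\gamma$ and the constant path at $p$. This gives $\rho(\gamma(t),t) \leq C$, and $\rho$ is proper on $M \times [a+\delta,b-\delta]$. \qed \\

Corollary \ref{confinement} reduces the variational theory of $\cL$ to the compact case. We record three consequences, for $a>0$.
\begin{itemize}
\item[(i)] $Q$ is finite, and any two points are joined by a minimizer. This follows from the direct method. Minimizers are smooth and solve $D_t \gamma' = \frac{1}{2} \nabla S - 2h(\gamma') - \frac{1}{2t} \gamma'$.
\item[(ii)] Minimizers with endpoints in a compact set $K$ stay in a compact set and have uniformly bounded speed. Indeed, the speed is bounded at some time, hence at all times by Gronwall's inequality. Varying such a minimizer near its ends gives a smooth upper barrier for $Q(\cdot,a;\cdot,b)$ with gradient $(-2\sqrt{a} \, \gamma'(a),2\sqrt{b} \, \gamma'(b))$. The barrier has uniform $C^2$ bounds on a neighborhood of uniform size. In particular, $Q(\cdot,a;\cdot,b)$ is locally semiconcave.
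\item[(iii)] The minimizers with endpoints in $K$ form a compact set in the $C^1$ topology. This follows from (ii) and the equation in (i).
\end{itemize}
The existence and confinement of minimizers hold for $a=0$ as well, if we use $\sqrt{t}$ as the parameter. Thus every complete Ricci flow is $\cL$-complete.

\section{Proof of Theorem \ref{main.theorem}: the inequality}
\label{inequality}

We begin with a local computation, valid for any family of metrics. It is the convexity formula of \cite{Topping}, \cite{Lott}, \cite{Brendle}, \cite{Huang}, with the remainder retained.

Let $\gamma:[\tau_1,\tau_2] \to M$ be an $\cL$-geodesic, let $z=\gamma(\tau)$, and let $\psi$ be a smooth function near $z$ with $\nabla \psi(z) = \gamma'(\tau)$. For $z'$ near $z$, let $t \mapsto \Phi_t(z')$ be the $\cL$-geodesic with position $z'$ and velocity $\nabla \psi(z')$ at time $\tau$. We put $\cJ(t) = |\det D\Phi_t(z)|$, computed with respect to $g(\tau)$ and $g(t)$.

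\begin{proposition}
\label{Jacobian}
Suppose that $\cJ>0$ on $[\tau_1,\tau_2]$. Near the graph of $\gamma$ there is a smooth function $f$ such that $f(\cdot,\tau)=\psi$, $\partial_t \Phi_t = \nabla f \circ \Phi_t$, and
\begin{equation}
\label{HJ}
\partial_t f = \frac{1}{2} \, (S-|\nabla f|^2) - \frac{f}{2t}.
\end{equation}
Moreover,
\[\log \frac{W(\gamma)}{\cJ(\tau_1)^{1-\lambda} \, \cJ(\tau_2)^\lambda} = \int_{\tau_1}^{\tau_2} \omega(t) \, \Big ( \Big | h+\Hess f-\frac{g}{2t} \Big |^2 + \frac{1}{2} \, \cD(\gamma') \Big ) \, dt,\]
where the integrand is evaluated along $\gamma$, and
\[\omega(t) = 2t^{3/2} \min \big \{ (1-\lambda)(\tau_1^{-1/2}-t^{-1/2}), \, \lambda \, (t^{-1/2}-\tau_2^{-1/2}) \big \}.\]
\end{proposition}

\textbf{Proof.}
The maps $\Phi_t$ are embeddings on a fixed neighborhood of $z$. Hence we may define $f$ by
\[2\sqrt{t} \, f(\Phi_t(z'),t) = 2\sqrt{\tau} \, \psi(z') + \int_\tau^t \sqrt{r} \, \big ( S(\Phi_r(z'),r)+|\partial_r \Phi_r(z')|^2 \big ) \, dr.\]
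The first variation formula gives $\nabla f \circ \Phi_t = \partial_t \Phi_t$. Differentiating in $t$ then gives \eqref{HJ}.

Write $X=\gamma'$, and let a prime denote the total derivative along $\gamma$. From \eqref{HJ} and Bochner's formula, we obtain
\begin{align*}
(\log \cJ)' &= S+\Delta f, \qquad f' = \tfrac{1}{2} \, (S+|X|^2) - \tfrac{1}{2t} \, f, \\
(|X|^2-S)' &= -\partial_t S - 2h(X,X) - \tfrac{1}{t} \, |X|^2, \\
(\Delta f)' &= \tfrac{1}{2} \, \Delta S - |\Hess f|^2 - \Ric(X,X) - \tfrac{1}{2t} \, \Delta f \\
&\quad - 2 \, \langle h,\Hess f \rangle - \langle 2 \dv h-\nabla S,X \rangle.
\end{align*}
Therefore $k = f+\frac{n}{2} \log t - \log \cJ$ satisfies $k' = \frac{1}{2} (|X|^2-S) - \Delta f + \frac{n-f}{2t}$ and
\begin{align*}
k''+\frac{3}{2t} \, k' &= |h+\Hess f|^2 - \frac{S+\Delta f}{t} + \frac{n}{4t^2} + \frac{1}{2} \, \cD(X) \\
&= \Big | h+\Hess f-\frac{g}{2t} \Big |^2 + \frac{1}{2} \, \cD(X).
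\end{align*}
The second derivative of $k$ with respect to $t^{-1/2}$ is $4t^3 \, (k''+\frac{3}{2t} k')$. By Taylor's formula in that variable, the integral in the statement equals $(1-\lambda) \, k(\tau_1)+\lambda \, k(\tau_2)-k(\tau)$. Inserting the definition of $f$, we find that $\psi(z)$ cancels and the stated logarithm remains. \qed \\

For the rest of this section, let $g(t)$ be any complete family with $\cD \geq 0$. We will prove \eqref{PL}. Admissibility is preserved when $u_1$ and $u_2$ are decreased. By truncation, monotone convergence, and scaling, we may therefore assume that the $u_i$ are Borel and that $d\nu_i = u_i \, d\vol_{g(\tau_i)}$ are probability measures.

The cost $c(x,y) = Q(x,\tau_1;y,\tau_2)$ is continuous. Hence $\nu_1$ and $\nu_2$ have a coupling whose support $\Gamma$ is $c$-cyclically monotone. One obtains it as a weak limit of optimal matchings between discrete approximations, and no integrability of $c$ is needed (see the proof of Theorem 5.10 in \cite{Villani}).

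Choose compact sets $K_j \subset \operatorname{int} K_{j+1}$ which exhaust $M$, such that $\Gamma_j = \Gamma \cap (K_j \times K_j)$ is nonempty. Let $\cG_j$ be the compact set of minimizers whose pair of endpoints lies in $\Gamma_j$, and let $\cG = \bigcup_j \cG_j$. By measurable selection, the coupling lifts to a probability measure on $\cG$. We denote by $\nu$ the image of this measure under $\gamma \mapsto \gamma(\tau)$.

The next statement is a form of Mather's Lipschitz graph property (cf. \cite{Bernard-Buffoni}).

\begin{proposition}
\label{Lipschitz}
Fix $j$ and $t \in (\tau_1,\tau_2)$. There is a locally semiconcave function $\varphi$ on $M$ such that $\nabla \varphi(\gamma(t))$ exists and equals $2\sqrt{t} \, \gamma'(t)$ for all $\gamma \in \cG_j$. Moreover, for $\gamma \in \cG_j$, the vector $\gamma'(t)$ is a Lipschitz function of the point $\gamma(t)$.
\end{proposition}

\textbf{Proof.}
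Since $\Gamma_j$ is cyclically monotone, there are continuous functions $\varphi_1,\varphi_2$ on $K_j$ such that $\varphi_2(y)-\varphi_1(x) \leq c(x,y)$, with equality on $\Gamma_j$ (see again the proof of Theorem 5.10 in \cite{Villani}). By (ii), the function
\[\varphi = \min_{x \in K_j} \big ( \varphi_1(x)+Q(x,\tau_1;\cdot,t) \big )\]
is locally semiconcave. If $\gamma \in \cG_j$ joins $x$ to $y$, then
\[\varphi_2(y)-Q(\cdot,t;y,\tau_2) \leq \varphi \leq \varphi_1(x)+Q(x,\tau_1;\cdot,t),\]
with equality at $z=\gamma(t)$. The barriers in (ii) show that $\nabla \varphi(z) = 2\sqrt{t} \, \gamma'(t)$ and that, in local coordinates,
\[|\varphi(z')-\varphi(z)-d\varphi_z(z'-z)| \leq C \, |z'-z|^2,\]
uniformly over $\cG_j$. For two such points $z$ at a small distance $r$, the two affine approximations differ by $O(r^2)$ on a ball of radius $r$. Hence their slopes differ by $O(r)$. \qed \\

Let $E_j = \{\gamma(\tau): \gamma \in \cG_j\}$ and $E=\bigcup_j E_j$. By Proposition \ref{Lipschitz}, each $z \in E$ determines a unique $\gamma_z \in \cG$ with $\gamma_z(\tau)=z$. The map $F_t(z)=\gamma_z(t)$ is Lipschitz on the compact set $E_j$ for $t \in [\tau_1,\tau_2]$, and it is bi-Lipschitz there for $t \in (\tau_1,\tau_2)$.

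Let $\varphi$ be the function associated with $j$ and $t=\tau$. By the theorems of Lebesgue and Alexandrov (see \cite[Theorem 14.1]{Villani}), almost every $z \in E_j$ is a density point of $E_j$ at which $\nabla \varphi$ is differentiable with symmetric derivative. At such a point, choose a smooth function $\psi$ such that $2\sqrt{\tau} \, \psi$ agrees with $\varphi$ to second order. Let $\Phi_t$ and $\cJ_z(t)$ be the corresponding maps and Jacobians along $\gamma_z$. Then $F_t(z') = \Phi_t(z')+o(|z'-z|)$ for $z' \in E_j$. Since $z$ is a density point, the bi-Lipschitz property implies $\cJ_z(t)>0$ for $\tau_1<t<\tau_2$.

\begin{proposition}
\label{density}
We have $d\nu = u \, d\vol_{g(\tau)}$ for a function $u$ which vanishes outside $E$. For almost every $z$ with $u(z)>0$, Proposition \ref{Jacobian} applies to $\gamma_z$, and
\[v(z) \geq u(z) \, \exp \bigg ( \int_{\tau_1}^{\tau_2} \omega(t) \, \Big | h+\Hess f-\frac{g}{2t} \Big |^2(\gamma_z(t),t) \, dt \bigg ).\]
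\end{proposition}

\textbf{Proof.}
For a Borel set $B \subset E_j$ and $i=1,2$, the area formula gives
\[\nu(B) \leq \nu_i(F_{\tau_i}(B)) \leq \int_B u_i(F_{\tau_i}(z)) \, \cJ_z(\tau_i) \, d\vol_{g(\tau)}(z).\]
As $\nu(E)=1$, the measure $\nu$ has a density $u$, and $u(z) \leq u_i(F_{\tau_i}(z)) \, \cJ_z(\tau_i)$ almost everywhere on $E_j$. If $u(z)>0$, then $\cJ_z$ is also positive at $\tau_1$ and $\tau_2$. Admissibility now yields
\[v(z) \geq \frac{W(\gamma_z)}{\cJ_z(\tau_1)^{1-\lambda} \, \cJ_z(\tau_2)^\lambda} \, u(z).\]
It remains to use Proposition \ref{Jacobian} and $\cD \geq 0$. \qed \\

In particular, $v \geq u$ almost everywhere, so $\int_M v \, d\vol_{g(\tau)} \geq 1$. This proves \eqref{PL} for every complete family with $\cD \geq 0$.

\section{Proof of Theorem \ref{main.theorem}: the case of equality}

If $f$ solves \eqref{HJ}, then every path $\alpha:[a,b] \to M$ whose graph lies in the domain of $f$ satisfies
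\begin{equation}
\label{calibration}
\cL(\alpha) = 2\sqrt{b} \, f(\alpha(b),b) - 2\sqrt{a} \, f(\alpha(a),a) + \int_a^b \sqrt{t} \, |\alpha'-\nabla f|^2 \, dt.
\end{equation}
We use this to describe the $\cL$-geodesics near a given one. The result holds for any family of metrics.

\begin{proposition}
\label{midpoint}
In the situation of Proposition \ref{Jacobian}, let $z_1,z_2$ be close to $z$. There is a unique $\cL$-geodesic $\gamma_{z_1,z_2}$ from $\Phi_{\tau_1}(z_1)$ to $\Phi_{\tau_2}(z_2)$ which is $C^1$-close to $\gamma$, and it depends smoothly on $(z_1,z_2)$. The differential of $\mu(z_1,z_2) = \gamma_{z_1,z_2}(\tau)$ at $(z,z)$ is
\[(\xi_1,\xi_2) \mapsto (I-A) \, \xi_1+A \, \xi_2,\]
where $A$ is diagonalizable with eigenvalues in $(0,1)$.
\end{proposition}

\textbf{Proof.}
By \eqref{calibration}, the path $t \mapsto \Phi_t(\beta(t))$ is an $\cL$-geodesic if and only if $\beta$ is critical for $\int \sqrt{t} \, |\beta'|_{\Phi_t^* g(t)}^2 \, dt$. At the constant path $\beta=z$, the linearized equation is $(G \xi')'=0$, where $G(t)$ is the positive definite matrix of $\sqrt{t} \, \Phi_t^* g(t)$ at $z$. Put $A_1 = \int_{\tau_1}^\tau G^{-1} \, dt$ and $A_2 = \int_\tau^{\tau_2} G^{-1} \, dt$. There is exactly one solution with boundary values $\xi_1,\xi_2$, and it satisfies $\xi(\tau) = \xi_1+A(\xi_2-\xi_1)$ with $A = A_1 (A_1+A_2)^{-1}$. Since $A_1$ and $A_2$ are symmetric and positive definite, $A$ has the stated properties. The implicit function theorem completes the proof. \qed \\

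Now let $g(t)$ be a complete backward Ricci flow, and suppose that equality holds in \eqref{PL} with positive and finite integrals. We normalize all three integrals to be $1$ and keep the notation of Section \ref{inequality}. By Proposition \ref{density}, we have $v=u$ almost everywhere, and
\begin{equation}
\label{soliton}
\Ric+\Hess f = \frac{g}{2t}
\end{equation}
holds along $\gamma_z$ for almost every $z$ with $u(z)>0$. Our first task is to pass from a set of positive measure to an open set.

\begin{proposition}
\label{open.set}
There are an index $j$ and a nonempty open set $U \subset E_j$ such that $u>0$ almost everywhere on $U$.
\end{proposition}

\textbf{Proof.}
Let $\gamma_z \in \cG_j$ have endpoints $x,y$. The function $\chi = \max_{y' \in K_j} (\varphi_2(y')-c(\cdot,y'))$ is locally Lipschitz, and $c(\cdot,y) \geq \varphi_2(y)-\chi$ with equality at $x$. If $\chi$ is differentiable at $x$, then (ii) determines the initial velocity of any minimizer from $x$ to $y$. Since $\nu_1$ and $\nu_2$ are absolutely continuous, $\nu$-almost every $z$ therefore has the following properties:
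\begin{itemize}
\item $\gamma_z$ is the only minimizer between its endpoints.
\item $\gamma_z(\tau_i)$ is a density point of $\{u_i>0\}$ for $i=1,2$.
\item $\cJ_z>0$ on $[\tau_1,\tau_2]$.
\end{itemize}
Fix such a point $z$. By (i), (iii), and Proposition \ref{midpoint}, the path $\gamma_{z_1,z_2}$ is a minimizer whenever $z_1,z_2$ are close to $z$.

We now argue as in Steinhaus' theorem on sumsets. For $z'$ near $z$, the equation $\mu(z_1,z_2)=z'$ can be solved as $z_2=\Theta_{z'}(z_1)$, where $\Theta_{z'}$ is a smooth family of local diffeomorphisms with $\Theta_z(z)=z$. Let $B_i$ be the part of $\{u_i \circ \Phi_{\tau_i}>0\}$ in a small ball about $z$. Both sets have density one at $z$, so $\Theta_z(B_1) \cap B_2$ has positive measure. The measure of $\Theta_{z'}(B_1) \cap B_2$ is continuous in $z'$. So this set is nonempty for all $z'$ in a neighborhood $U$ of $z$. By admissibility, $v>0$ on $U$. Hence $u>0$ almost everywhere on $U$, and $E \cap U$ is dense in $U$.

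We next claim that $\gamma_{z_k}'(\tau) \to \gamma_z'(\tau)$ whenever $z_k \in E$ and $z_k \to z$. Work in $g(\tau)$-normal coordinates at $z$, and suppose that $V_k = |\gamma_{z_k}'(\tau)-\gamma_z'(\tau)|$ is bounded away from zero. Put $\varepsilon_k = |z_k-z|^{1/2}/V_k$. In coordinates, the acceleration of an $\cL$-geodesic is $O(1+|\gamma'|^2)$. Thus, on $[\tau-\varepsilon_k,\tau+\varepsilon_k]$, both paths stay within distance $o(1)$ of $z$, and their velocities are constant up to $o(V_k)$.

Replace these two arcs by straight segments joining the initial point of each arc to the final point of the other. Both segments have velocity $\frac{1}{2} (\gamma_{z_k}'(\tau)+\gamma_z'(\tau))+o(V_k)$. By the parallelogram identity, the total $\cL$-length decreases by $(\sqrt{\tau}+o(1)) \, \varepsilon_k V_k^2$. This contradicts the cyclical monotonicity of $\Gamma$ and proves the claim.

It follows that $\gamma_{z_k} \to \gamma_z$ on $[\tau_1,\tau_2]$. After shrinking $U$ and increasing $j$, we therefore have $E \cap U \subset E_j$. Since $E_j$ is closed, $U \subset E_j$. \qed \\

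\begin{proposition}
The lift of $g(t)$ to the universal cover $\tilde{M}$ is a shrinking soliton centered at time $0$.
\end{proposition}

\textbf{Proof.}
By Propositions \ref{Lipschitz} and \ref{open.set}, the function $\psi = \varphi/(2\sqrt{\tau})$ is $C^{1,1}$ on $U$ and satisfies $\Hess \psi = \frac{1}{2\tau} g-\Ric$ almost everywhere. Bootstrapping this equation shows that $\psi$ is smooth. So we may use this one function $\psi$ at all points of $U$. Choose $z \in U$ with $\cJ_z>0$ on $[\tau_1,\tau_2]$. The resulting function $f$ satisfies \eqref{soliton} along almost every nearby trajectory, hence on a neighborhood of the graph of $\gamma_z$. We lift this neighborhood to $\tilde{M} \times [\tau_1,\tau_2]$.

By a theorem of Kotschwar \cite[Theorem 1.1]{Kotschwar}, every smooth Ricci flow is real analytic in space after its initial time. Thus $g(t)$ is analytic for each $t \in (\tau_1,\tau_2)$. Solutions of \eqref{soliton} correspond to parallel sections $(f,\nabla f,1)$ of the analytic connection
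\[\hat{\nabla}_Y (a,X,b) = \Big ( Ya-\langle X,Y \rangle, \ \nabla_Y X + b \, \big ( \Ric(Y)-\tfrac{1}{2t} Y \big ), \ Yb \Big )\]
on $\mathbb{R} \oplus T\tilde{M} \oplus \mathbb{R}$. For an analytic connection over a simply connected manifold, the holonomy group equals the local holonomy group \cite[Chapter II, Section 10]{KN}. Hence the germ of $f(\cdot,t)$ at $\gamma_z(t)$ extends to a solution of \eqref{soliton} on $\tilde{M}$. The extension is given by parallel transport, so it is smooth in $t$.

Equation \eqref{soliton} is invariant under diffeomorphisms and under simultaneous scaling of $g$ and $t$. Its linearization is therefore solved by
\[\dot{g} = \frac{g}{t}-2 \Hess f, \qquad \dot{f} = -|\nabla f|^2, \qquad \dot{t}=1.\]
Note that $\dot{g} = 2 \, \Ric = \partial_t g$. Comparing with the time derivative of \eqref{soliton}, we see that $q = \partial_t f+|\nabla f|^2$ has vanishing Hessian on $\tilde{M}$. Near $\gamma_z(t)$, equation \eqref{HJ} gives $2q = S+|\nabla f|^2-f/t$, which is constant in space by Hamilton's identity for solitons. So $\nabla q=0$ everywhere.

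By \eqref{soliton}, we have $\partial_t (t \, \nabla f) = t \, \nabla q = 0$. Thus $\nabla f = \frac{\tau}{t} \, \nabla^{g(\tau)} \psi$, where $\psi=f(\cdot,\tau)$. On a complete gradient soliton, the gradient of the potential is a complete vector field \cite{Zhang}. Hence the flow $\Phi_t$ of $\nabla f$ exists on $\tilde{M}$, and \eqref{soliton} says that $t^{-1} \, \Phi_t^* g(t)$ is constant on $(\tau_1,\tau_2)$. By continuity, it is constant on $[\tau_1,\tau_2]$. \qed \\

It remains to show that equality does occur on these flows.

\begin{proposition}
Suppose that the lift of a complete backward Ricci flow to $\tilde{M}$ is a shrinking soliton centered at time $0$. Then there is an admissible triple on $M$ whose three integrals are equal, positive, and finite.
\end{proposition}

\textbf{Proof.}
We normalize $\psi$ so that $\tau \, (S+|\nabla \psi|^2) = \psi$. Then $f(\cdot,t) = \psi \circ \Phi_t^{-1}$ solves \eqref{HJ} and \eqref{soliton}. For a path $\gamma(t) = \Phi_t(\beta(t))$ in $\tilde{M}$, the integral in \eqref{calibration} equals $\tau^{-1} \int t^{3/2} \, |\beta'|_{g(\tau)}^2 \, dt$. So $\gamma$ is a minimizer exactly when $\beta$ is a minimizing $g(\tau)$-geodesic, affinely parametrized by $t^{-1/2}$. If $d$ is the length of such a geodesic, then \eqref{calibration} gives
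\begin{align*}
\log W(\gamma) &= \frac{n}{2} \log \frac{\tau_1^{1-\lambda} \, \tau_2^\lambda}{\tau} - \frac{\lambda(1-\lambda)}{4\tau} \, d^2 \\
&\quad + (1-\lambda) \, \psi(\beta(\tau_1)) + \lambda \, \psi(\beta(\tau_2)) - \psi(\beta(\tau)).
\end{align*}
Let $B$ be a small convex $g(\tau)$-ball. By this formula, the functions $t^{-n/2} \, e^{-f(\cdot,t)} \, 1_{\Phi_t(B)}$ for $t=\tau_1,\tau_2,\tau$ form an admissible triple on $\tilde{M}$. Their integrals are equal.

To descend to $M$, we use the de Rham splitting $(\tilde{M},g(\tau)) = M_0 \times \mathbb{R}^k$, where $M_0$ has no nonzero parallel vector field. For a suitable origin in $\mathbb{R}^k$, the soliton equation gives $\psi = \psi_0+\frac{|x|^2}{4\tau}$, where $\psi_0$ is a function on $M_0$. Hence the flow is a product with static $\mathbb{R}^k$, and $f=f_0+\frac{|x|^2}{4t}$. The function $f_0$ is the only solution of \eqref{soliton} on $M_0$ with $t \, (S+|\nabla f_0|^2)=f_0$. Deck transformations preserve the splitting, so $f_0$ descends to a solution of \eqref{HJ} on $M$. By \eqref{calibration}, each integral curve of $\nabla f_0$ is the only minimizer in $M$ between its endpoints.

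Center $B$ at a point $z \in M_0 \times \{0\}$. Then $t \mapsto \Phi_t(z)$ projects to such an integral curve. If $B$ is small enough, each $\Phi_t(B)$ projects injectively. Moreover, by (iii), every minimizer between the projections of $\Phi_{\tau_1}(B)$ and $\Phi_{\tau_2}(B)$ is close to that integral curve. It therefore lifts to a minimizer from $\Phi_{\tau_1}(B)$ to $\Phi_{\tau_2}(B)$. So the projected triple is admissible on $M$. \qed \\

The proof of Theorem \ref{main.theorem} is now complete.

\section{Proof of Theorem \ref{characterization}}

The sufficiency of $\cD \geq 0$ was shown in Section \ref{inequality}. Conversely, assume that \eqref{PL} always holds, and that $\cD(X)<0$ for some $X \in T_z M$ at some time $\tau$. By continuity, we may take $T_0<\tau<T$.

Choose $\psi$ with $\nabla \psi=X$ and $h+\Hess \psi = \frac{1}{2\tau} g$ at $(z,\tau)$, and let $\gamma(t) = \Phi_t(z)$. The function $f$ of Proposition \ref{Jacobian} is defined on $V \times [\tau-\varepsilon_0,\tau+\varepsilon_0]$ for some $\varepsilon_0>0$ and some closed coordinate ball $V$ about $z$. Put $\tau_1=\tau-\varepsilon$ and $\tau_2=\tau+\varepsilon$. For small $\varepsilon$, Proposition \ref{Jacobian} gives
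\begin{equation}
\label{failure}
W(\gamma) < \cJ(\tau_1)^{1-\lambda} \, \cJ(\tau_2)^\lambda.
\end{equation}

We must rule out minimizers which travel far from $z$. Decreasing $\varepsilon_0$, fix $a<\tau-\varepsilon_0$ and $b>\tau+\varepsilon_0$ in $(T_0,T)$. There is at least one minimizer on $[a,b]$, since otherwise $(1,1,0)$ would be admissible for the times $a,\tau,b$. So $Q(x,a;y,b)>-\infty$ for some $x,y$. By concatenation, $\cL \geq -C$ for all paths which are defined on a subinterval of $[\tau-\varepsilon_0,\tau+\varepsilon_0]$ and have endpoints in $V$.

Consider a path on $[\tau_1,\tau_2]$ which has endpoints near $z$ and leaves $V$. Splitting it at the first exit time shows that its $\cL$-length is at least $\kappa/\varepsilon-C$, where $\kappa>0$. On the other hand, $\cL(\gamma)=O(\varepsilon)$. We now fix $\varepsilon$ small. For $z_1,z_2$ close to $z$, any minimizer from $\Phi_{\tau_1}(z_1)$ to $\Phi_{\tau_2}(z_2)$ then stays in $V$. As in (iii), these minimizers are precompact in $C^1$. By \eqref{calibration}, their only possible limit as $z_1,z_2 \to z$ is $\gamma$. So, for $z_1,z_2$ close enough to $z$, such a minimizer must be the path $\gamma_{z_1,z_2}$ of Proposition \ref{midpoint}.

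We test \eqref{PL} on small cubes, in the spirit of \cite{MPR}. Choose coordinates centered at $z$ in which $A$ is diagonal, and let $B_r=[-r,r]^n$. Then $\mu(B_r \times B_r) \subset B_{r+Cr^2}$. Hence, for a suitable $C$ and small $r$, the triple
\[u_1 = 1_{\Phi_{\tau_1}(B_r)}, \qquad u_2 = 1_{\Phi_{\tau_2}(B_r)}, \qquad v = (W(\gamma)+Cr) \, 1_{B_{r+Cr^2}}\]
is admissible. Dividing \eqref{PL} by $\vol_{g(\tau)}(B_r)$ and letting $r \to 0$, we obtain $W(\gamma) \geq \cJ(\tau_1)^{1-\lambda} \, \cJ(\tau_2)^\lambda$. This contradicts \eqref{failure} and proves Theorem \ref{characterization}.

\section{Consequences for Perelman's reduced volume}
\label{reduced.volume}

Let $T_0=0$ and $p \in M$. The reduced volume based at $(p,0)$ is
\[\tilde{V}(t) = \int_M t^{-\frac{n}{2}} \exp \Big ( -\frac{Q(p,0;\cdot,t)}{2\sqrt{t}} \Big ) \, d\vol_{g(t)}.\]
The following result removes the curvature assumptions from the monotonicity theorems of Perelman \cite{Perelman}, Ye \cite{Ye}, and M\"uller \cite{Muller}. The first half of the proof is Brendle's limiting argument \cite[Section 3]{Brendle}.

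\begin{corollary}
Let $g(t)$, $t \in [0,T]$, be a complete backward Ricci flow, or any complete family with $\cD \geq 0$. Then $\tilde{V}$ is nonincreasing on $(0,T]$, and $\tilde{V} \leq (4\pi)^{n/2}$.
\end{corollary}

\textbf{Proof.}
Fix $0<\tau<\tau_2 \leq T$. For small $\tau_1$, let $B$ be the $g(0)$-ball of radius $\sqrt{\tau_1}$ about $p$. For each $x \in B$, there are paths from $(p,0)$ to $(x,\tau_1)$ and from $(x,\tau_1)$ to $(p,2\tau_1)$ of $\cL$-length at most $q=N\sqrt{\tau_1}$, where $N$ does not depend on $\tau_1$. Put
\[u_1 = \tau_1^{-\frac{n}{2}} \, e^{-\frac{N}{2}} \, 1_B, \qquad u_2 = \tau_2^{-\frac{n}{2}} \exp \Big ( -\frac{Q(p,2\tau_1;\cdot,\tau_2)+2q}{2\sqrt{\tau_2}} \Big ).\]
A minimizer $\gamma$ from $x \in B$ to $y$ satisfies $\cL(\gamma) \leq q+Q(p,2\tau_1;y,\tau_2)$. Consequently,
\begin{equation}
\label{test}
W(\gamma) \, u_1(x)^{1-\lambda} \, u_2(y)^\lambda \leq \tau^{-\frac{n}{2}} \exp \Big ( -\frac{q+\cL(\gamma|_{[\tau_1,\tau]})}{2\sqrt{\tau}} \Big ).
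\end{equation}
Since $q+\cL(\gamma|_{[\tau_1,\tau]}) \geq Q(p,0;\gamma(\tau),\tau)$, we may take $v$ to be the integrand of $\tilde{V}(\tau)$.

As $\tau_1 \to 0$, we have $\lambda \to 1$, and the integral of $u_1$ has a positive finite limit. Reparametrizing a test path shows that $\limsup Q(p,2\tau_1;y,\tau_2) \leq Q(p,0;y,\tau_2)$. So \eqref{PL} and Fatou's lemma give $\tilde{V}(\tau) \geq \tilde{V}(\tau_2)$.

For the upper bound, fix a compact set $K$ and replace $u_2$ by $u_2 \, 1_K$. Extend each minimizer from $B$ to $K$ to the interval $[0,\tau_2]$ by the short path from $(p,0)$. The extended paths have uniformly bounded $\cL$-length. By Corollary \ref{confinement}, they lie in a compact set $K'$ which is independent of $\tau_1$ and $\tau$. For small $\tau$, this gives
\[q+\cL(\gamma|_{[\tau_1,\tau]}) \geq (1-C\tau) \, \frac{d_0(p,\gamma(\tau))^2}{2\sqrt{\tau}} - C\tau^{\frac{3}{2}}.\]
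By \eqref{test}, we may now take
\[v = \tau^{-\frac{n}{2}} \exp \Big ( -(1-C\tau) \, \frac{d_0(p,\cdot)^2}{4\tau}+C\tau \Big ) \, 1_{K'}.\]
The integral of this function is at most $(4\pi)^{n/2}+o(1)$ as $\tau \to 0$. Letting first $\tau_1 \to 0$ and then $\tau \to 0$, we find that $K$ contributes at most $(4\pi)^{n/2}$ to $\tilde{V}(\tau_2)$. Since $K$ is arbitrary, $\tilde{V}(\tau_2) \leq (4\pi)^{n/2}$. \qed

\end{document}
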